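\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\title{List colouring planar graphs with distant lists of size four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a planar graph and let $X$ be a set of vertices at pairwise distance at least $4$. We show that $G$ can be properly coloured from any lists that have size $4$ on $X$ and size $5$ elsewhere. This was previously known for distance $11$, and it is false for distance $1$.
\end{abstract}

\section{Introduction}

A {\em list assignment} $L$ of a graph $G$ specifies a set $L(v)$ of colours for every vertex $v$. An {\em $L$-colouring} is a proper colouring of $G$ in which every vertex receives a colour from its own list. The graph is {\em $k$-choosable} if such a colouring exists whenever all lists have size $k$.

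These notions are due to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. Planar graphs are $5$-choosable by a theorem of Thomassen \cite{Tho94}, and Voigt \cite{Voi} found one that is not $4$-choosable. This raises the question of which vertices of a planar graph can make do with four colours. Dvo\v{r}\'ak and Smith-Roberge \cite{DS} recently showed that every planar graph of order $n$ has some set of at least $0.06n$ vertices on which lists of size $4$ are enough. For a set that is prescribed in advance, the best result we know of is that of Dvo\v{r}\'ak, Lidick\'y and Mohar \cite{DLM}: lists of size $4$ may be placed on any set of vertices at pairwise distance at least $11$. The least distance with this property is not known. By Voigt's example it is at least $2$, and we expect this to be the truth.

\begin{conjecture}\label{conj}
Let $X$ be an independent set of a planar graph $G$. Then $G$ has an $L$-colouring whenever the lists have size $4$ on $X$ and size $5$ on $V(G)-X$.
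\end{conjecture}

A statement of the same kind for choosability with separation was proved by Kierstead and Lidick\'y \cite{KL}. We do not prove Conjecture \ref{conj}. Our result lowers the distance from $11$ to $4$, so that only the distances $2$ and $3$ remain open.

\begin{theorem}\label{main}
Let $G$ be a planar graph and let $X$ be a set of vertices at pairwise distance at least $4$. If $|L(v)|\ge 4$ for $v\in X$ and $|L(v)|\ge 5$ for $v\in V(G)-X$, then $G$ has an $L$-colouring.
\end{theorem}

Our proof is self-contained and follows Thomassen's method \cite{Tho94}. He reserves two colours for a boundary vertex, deletes the vertex, and removes both colours from the lists of its inner neighbours. We keep such a vertex, as a {\em hook} outside the graph, and leave the lists of its neighbours intact. If the hook happens to be coloured before these neighbours, they lose only one colour. This saving allows us to extend precoloured paths with three vertices, which is impossible in general under Thomassen's hypotheses \cite{Tho07}. Such paths are also used in \cite{DLM}, from which we take the word ``target''. Letting two adjacent vertices share a reserved pair of colours, as in Case 2 below, is an idea that appears in the work of Postle and Thomas \cite{PT}.

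A {\em near-triangulation} is a $2$-connected plane graph whose bounded faces are triangles. We also regard a single edge as a near-triangulation. A vertex is {\em inner} if it is not on the outer face. We deduce Theorem \ref{main} from a statement about the following objects.

\begin{definition}
A {\em target} is a quadruple $T=(G,P,H,L)$ with these properties.
\begin{itemize}
\item[(T1)] $G$ is a near-triangulation with outer cycle $p_k\ldots p_1v_1\ldots v_m$, where $k\in\{2,3\}$, and $P=p_1\ldots p_k$. (If $k=2$ and $m=0$, then $G$ is the edge $p_1p_2$.) If $k=3$ and $m\ge1$, then $p_1p_3\notin E(G)$. We write $v_{m+1}=p_k$.
\item[(T2)] $H$ is a set of further vertices, called {\em hooks}. The neighbours of a hook $h$ are $v_{a(h)},\ldots,v_{b(h)}$, for some $1\le a(h)\le b(h)\le m+1$. We say that $h$ {\em holds} each of these neighbours except $v_{b(h)}$. No vertex is held by two hooks. Those of $v_1,\ldots,v_m$ that are not held are called {\em free}. The graph formed by $G$ and the hooks is denoted by $G^+$.
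\item[(T3)] $L$ is a list assignment of $G^+$. The vertices of $P$ have lists of size $1$, which colour $G[V(P)]$ properly. Hooks have lists of size $2$. Free vertices have lists of size at least $3$. Inner vertices and held vertices have lists of size at least $4$.
\end{itemize}
\end{definition}

\begin{definition}
A vertex of a target is {\em short} if it is inner or held and its list has size $4$. It is {\em weak} if it is free and its list has size $3$. A {\em later neighbour} of $v_i$ is a neighbour $v_j$ with $i<j\le m+1$. The target is {\em valid} if the following hold, with distances measured in $G^+$.
\begin{itemize}
\item[(V1)] The short vertices are at pairwise distance at least $4$.
\item[(V2)] No later neighbour of a weak vertex is adjacent to a short vertex.
\item[(V3)] If $k=3$, then $p_3$ has no weak neighbour, and no short vertex is within distance $2$ of $p_3$.
\end{itemize}
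\end{definition}

\begin{theorem}\label{tech}
For every valid target $(G,P,H,L)$, the graph $G^+$ has an $L$-colouring.
\end{theorem}

Condition (V2) cannot be dropped. Let $G$ be the cycle $p_2p_1v_1v_2$ with the chord $v_1p_2$, and let $h$ be a hook adjacent to $v_1$ and $v_2$. Give $p_1,p_2,v_1,v_2,h$ the lists $\{1\}$, $\{2\}$, $\{1,2,3,4\}$, $\{2,3,4\}$, $\{3,4\}$, respectively. Then the triangle $v_1v_2h$ has only the colours $3$ and $4$ available. It is the need to maintain (V2) that keeps our argument from reaching distance $3$.

\section{Properties of a smallest counterexample}

Suppose that Theorem \ref{tech} fails. Choose a counterexample $T=(G,P,H,L)$ for which $2|V(G)|+|H|$ is as small as possible. We call a target {\em smaller} than $T$ if this quantity is smaller for it.

\begin{lemma}\label{holds}
Every hook holds at least one vertex.
\end{lemma}
\begin{proof}
A hook that holds no vertex has one neighbour and two colours. Deleting it leaves a smaller valid target, and any colouring of that target extends to the hook.
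\end{proof}

Every target $T'=(G',P',H',L')$ constructed below is {\em derived} from $T$, in the following sense: $G'^+$ is a subgraph of $G^+$, and each inner or held vertex of $T'$ is inner or held in $T$ and has the same list in both targets. Consequently every short vertex of $T'$ is short in $T$, and $T'$ satisfies (V1). The next lemma is used to check (V2).

\begin{lemma}\label{safe}
Let $T'$ be derived from $T$, and let $z$ be a short vertex of $T$ that is not a short vertex of $T'$. Let $v$ be a vertex of $G'$ with $v=z$ or $vz\in E(G)$. Then no neighbour of $v$ in $G'$ is adjacent to a short vertex of $T'$.
\end{lemma}
\begin{proof}
Such a short vertex would be a short vertex of $T$, different from $z$ and within distance $3$ of $z$. This contradicts (V1).
\end{proof}

Once a hook has been coloured, we may {\em release} a vertex that it holds. This means that we remove the colour of the hook from the list of the vertex and regard the vertex as free. At least three colours remain. If exactly three remain, then the vertex was short, and so by Lemma \ref{safe} its later neighbours satisfy (V2).

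Let $1\le i<j\le m+1$ and $v_iv_j\in E(G)$. We write $G_{ij}$ for the near-triangulation bounded by the cycle $v_iv_{i+1}\ldots v_j$, which is a single edge if $j=i+1$. We write $K_{ij}$ for the subgraph of $G^+$ induced by $V(G_{ij})$ and the hooks that hold at least one of $v_i,\ldots,v_{j-1}$.

\begin{lemma}\label{pocket}
Let $1\le i<j\le m+1$ and $v_iv_j\in E(G)$. Let $h$ be the hook that holds $v_i$, and let $g$ be the hook that holds both $v_{j-1}$ and $v_j$; either may fail to exist. Suppose that $v_i$, $v_j$ and $g$ (if it exists) are properly coloured from their lists by $\phi$. Then $\phi$ extends to an $L$-colouring of $K_{ij}$ in each of the following situations.
\begin{itemize}
\item[(a)] Either $h$ does not exist, or $h=g$, or $\phi(v_i)\notin L(h)$.
\item[(b)] The hook $h$ exists and is not $g$, and $\phi$ also colours $h$ properly from its list. Moreover, $v_j$ has no weak neighbour among $v_{i+1},\ldots,v_{j-1}$, and no short vertex other than $v_i$ is within distance $2$ of $v_j$.
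\end{itemize}
\end{lemma}
\begin{proof}
If $g$ exists, release those of $v_{i+1},\ldots,v_{j-1}$ that it holds, and delete $g$. Every hook $f$ that remains in $K_{ij}$ has $b(f)\le j$, and has $a(f)>i$ unless $f=h$.

(a) If $h$ remains, then $\phi(v_i)\notin L(h)$, so we may delete the edge $hv_i$. Now $G_{ij}$ and the remaining hooks form a target $T'$ with precoloured path $p'_1p'_2=v_iv_j$. It is smaller than $T$, because $p_1\notin V(G_{ij})$. A weak vertex of $T'$ either has just been released, or is weak in $T$. In the latter case its later neighbours in $T'$ are later neighbours in $T$. So (V2) holds and $T'$ is valid. A colouring of $T'$ gives the required extension.

(b) Let $G'$ consist of $G_{ij}$, the vertex $h$, and the edges from $h$ to $v_i,\ldots,v_{b(h)}$, drawn in the outer face. This is a near-triangulation with outer cycle
\[
v_j\,v_i\,h\,v_{b(h)}\ldots v_{j-1}.
\]
The vertices $v_{i+1},\ldots,v_{b(h)-1}$, which were held by $h$, are inner vertices of $G'$ and keep their lists. Together with the remaining hooks other than $h$, the graph $G'$ forms a target $T'$ with precoloured path $p'_1p'_2p'_3=hv_iv_j$. Note that $h$ is adjacent to $v_j$ only if $b(h)=j$, in which case the outer cycle is a triangle, as (T1) requires.

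Moving $h$ from the hooks into the near-triangulation increases $2|V(G)|+|H|$ by one, and omitting $p_1$ decreases it by two. So $T'$ is smaller than $T$. Condition (V2) holds as in (a). By assumption, no short vertex of $T'$ is within distance $2$ of $v_j$. Also, a weak vertex of $T'$ is either weak or short in $T$, so by assumption it is not adjacent to $v_j$. Hence (V3) holds and $T'$ is valid. A colouring of $T'$ gives the required extension.
\end{proof}

\begin{lemma}\label{two}
$k=2$.
\end{lemma}
\begin{proof}
Suppose that $k=3$. Put $v_0=p_1$, and let $i\ge0$ be the least index with $v_ip_3\in E(G)$. By (T1), $i=0$ if and only if $m=0$. Consider the part of $G$ bounded by the cycle $p_3p_2p_1v_1\ldots v_i$, and let $v_i,u_1,\ldots,u_r,p_2$ be the neighbours of $p_3$ in this part, in order. By the choice of $i$, the vertices $u_1,\ldots,u_r$ are inner vertices of $G$. Deleting $p_3$ from this part therefore leaves a near-triangulation $G'$ with outer cycle
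\[
p_2\,p_1\,v_1\ldots v_i\,u_1\ldots u_r .
\]
We turn $G'$ into a target $T'$ with precoloured path $p_1p_2$, as follows.
\begin{itemize}
\item Keep the hooks $f$ with $b(f)\le i$.
\item If $v_i$ is held by a hook $h$, give $h$ a colour different from that of $p_3$, and release $v_{a(h)},\ldots,v_i$.
\item Remove the colour of $p_3$ from the lists of $u_1,\ldots,u_r$, and also from the list of $v_i$ if $i\ge1$.
\end{itemize}

By (V3), no neighbour of $p_3$ is short or weak in $T$. So each $u_s$ is a free vertex of $T'$ with at least four colours. If $i\ge1$, then $v_i$ is a free vertex of $T'$ with at least three colours: either it was free with at least four colours and loses at most one, or it was held with at least five and loses at most two. Thus $T'$ is a target, and it is smaller than $T$.

To check (V2), let $v$ be a weak vertex of $T'$ and let $v'$ be a later neighbour of $v$ in $T'$. If $v'\in\{u_1,\ldots,u_r,p_2\}$, then $v'$ is adjacent to $p_3$, so it has no short neighbour by (V3). Otherwise $v=v_s$ and $v'=v_t$ with $s<t\le i$. Then $v$ is weak in $T$ or has been released, and in both cases $v'$ has no short neighbour in $T'$. So $T'$ is valid and has a colouring.

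If $m=0$, then there are no hooks by Lemma \ref{holds}, and we have coloured $G^+$. If $m\ge1$, it remains to extend the colouring to $K_{i,m+1}$. No hook holds $v_{m+1}$, so the hook $g$ of Lemma \ref{pocket} does not exist. If $v_i$ is free in $T$, we apply Lemma \ref{pocket}(a). If $v_i$ is held, we apply Lemma \ref{pocket}(b), whose hypotheses follow from (V3). In every case $G^+$ has an $L$-colouring, a contradiction.
\end{proof}

\section{Proof of the theorems}

\noindent{\bf Proof of Theorem \ref{tech}.}
We continue with the counterexample $T$. By Lemma \ref{two} we have $k=2$. Also $m\ge1$, since otherwise $G^+$ is a properly precoloured edge by Lemma \ref{holds}.

Put $y=v_1$. Let $j\le m+1$ be the largest index with $yv_j\in E(G)$, and put $w=v_j$. It is possible that $w=p_2$. Let $G_0=G-(V(G_{1j})-\{w\})$, and let $p_1,u_1,\ldots,u_r,w$ be the neighbours of $y$ in $G_0$, in order. By the choice of $j$, the vertices $u_1,\ldots,u_r$ are inner vertices of $G$. Hence $G_0$ is a near-triangulation with outer cycle
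\[
p_2\,p_1\,u_1\ldots u_r\,v_j\ldots v_m ,
\]
or is the edge $p_1p_2$ if $j=m+1$ and $r=0$.

Let $H_0$ be the set of hooks that hold at least one of $v_j,\ldots,v_m$, each with only its edges to $G_0$. As in Lemma \ref{pocket}, let $h$ be the hook that holds $y$, and let $g$ be the hook that holds both $v_{j-1}$ and $w$, when these exist. Then $G^+$ is the union of
\begin{itemize}
\item the graph formed by $G_0$ and $H_0$,
\item the graph $K_{1j}$, and
\item the edges $yp_1,yu_1,\ldots,yu_r$.
\end{itemize}
The first two graphs have only $w$ and $g$ in common.

In each case below we colour a target $T_0$ built on $G_0$ with precoloured path $P$, and then apply Lemma \ref{pocket} with $i=1$. The target $T_0$ is always smaller than $T$. A weak vertex of $T$ that lies in $G_0$ is one of $v_j,\ldots,v_m$, and it has the same later neighbours in $T_0$ as in $T$. So (V2) needs checking only for newly created weak vertices.

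Let $A=L(y)-L(p_1)$. Let $B=L(h)$ if $h$ exists, and let $B=\emptyset$ otherwise.

\bigskip
\noindent{\bf Case 1} $|A-B|\ge2$.

We make $y$ a hook adjacent to $u_1,\ldots,u_r,w$, whose list consists of two colours from $A-B$. Let $T_0$ have the hooks $H_0\cup\{y\}$, with all other lists unchanged. The vertices $u_1,\ldots,u_r$ are held by $y$, so no weak vertex is created. Hence $T_0$ is valid and has a colouring $\phi$. As $\phi(y)\notin L(p_1)\cup B$, the colour of $y$ conflicts neither with $p_1$ nor with $h$. By Lemma \ref{pocket}(a), $\phi$ extends to $K_{1j}$, a contradiction.

\bigskip
Case 1 applies if $y$ is free, and also if $y$ is held and has at least five colours. So from now on $y$ is short and is held by $h$. Since $|A|\ge3$ and $|A-B|\le1$, we may write
\[
B=\{\alpha,\beta\}\quad\text{and}\quad A=\{\alpha,\beta,\gamma\}.
\]
By (V1), each of $u_1,\ldots,u_r$ has at least five colours.

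\bigskip
\noindent{\bf Case 2} $h$ holds $w$.

Here $h=g$ and $w\ne p_2$. By (V1), $w$ also has at least five colours. Remove $\alpha$ and $\beta$ from the lists of $u_1,\ldots,u_r,w$, and delete the edge $hw$. Let $T_0$ be the resulting target on $G_0$ with the hooks $H_0$. In it, $u_1,\ldots,u_r,w$ are free and have at least three colours each. Every new weak vertex is adjacent to $y$ in $G$, so (V2) follows from Lemma \ref{safe} with $z=y$. Hence $T_0$ has a colouring $\phi$.

Give $y$ the colour in $\{\alpha,\beta\}-\{\phi(h)\}$. This differs from the colours of $p_1,u_1,\ldots,u_r,w$ and $h$, and we also have $\phi(w)\ne\phi(h)$. By Lemma \ref{pocket}(a), the colouring extends to $K_{1j}$, a contradiction.

\bigskip
\noindent{\bf Case 3} $h$ does not hold $w$.

Here $h\ne g$ and $h\notin H_0$. Remove $\alpha$ and $\gamma$ from the lists of $u_1,\ldots,u_r$. Let $T_0$ be the resulting target on $G_0$ with the hooks $H_0$. In it, $u_1,\ldots,u_r$ are free and have at least three colours each. As in Case 2, Lemma \ref{safe} shows that $T_0$ is valid, so it has a colouring $\phi$. Neither $\alpha$ nor $\gamma$ appears on $p_1,u_1,\ldots,u_r$.

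If $\phi(w)\ne\gamma$, colour $y$ with $\gamma$. Since $\gamma\notin L(h)$, the colouring extends to $K_{1j}$ by Lemma \ref{pocket}(a).

If $\phi(w)=\gamma$, colour $y$ with $\alpha$ and $h$ with $\beta$. Then $y$, $h$ and $w$ have three different colours. The vertex $w$ is adjacent to the short vertex $y$. By (V2), it therefore has no weak neighbour among $v_2,\ldots,v_{j-1}$. By (V1), no short vertex other than $y$ is within distance $2$ of $w$. So the colouring extends to $K_{1j}$ by Lemma \ref{pocket}(b).

Either way $G^+$ has an $L$-colouring. This contradiction proves Theorem \ref{tech}.\hfill\rule{3mm}{3mm}

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
We may assume that $G$ has at least three vertices. We first extend $G$ to a triangulation in which the vertices of $X$ are still at pairwise distance at least $4$.

Add edges to $G$ to obtain a plane triangulation, and then replace every added edge by a path of length $4$. The resulting plane graph $G_1$ is $2$-connected, and the vertices of $X$ are at pairwise distance at least $4$ in it. In each face of $G_1$, say with boundary $z_1\ldots z_n$, draw a new cycle $z'_1\ldots z'_n$. Join each $z'_s$ to $z_s$ and $z_{s+1}$, with indices modulo $n$, and add one more vertex adjacent to all of $z'_1,\ldots,z'_n$. This gives a triangulation $G_2$. Suppose that a path of length $2$ or $3$ in $G_2$ has its ends in $G_1$ and its other vertices outside $G_1$. Then its ends are joined by a shorter path along a face boundary of $G_1$. Hence the vertices of $X$ are at pairwise distance at least $4$ in $G_2$ as well.

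Give every new vertex an arbitrary list of size $5$. Let $p_2p_1v_1$ be the outer triangle of $G_2$, and replace the lists of $p_1$ and $p_2$ by two different singletons taken from these lists. With $P=p_1p_2$ and $H=\emptyset$ we obtain a target that has no weak vertex and whose short vertices all lie in $X$. It is valid, so Theorem \ref{tech} gives a colouring of $G_2$. Its restriction to $G$ is an $L$-colouring.\hfill\rule{3mm}{3mm}

\end{document}
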